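# Canonical Supermartingale Couplings without Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Increasing and Decreasing Supermartingale Transports of Nutz and Stebegg send half-lines to their shadows, maximize Spence–Mirrlees rewards, and are determined by the geometry of their supports. How much theory is needed to see this? We derive all three descriptions, for arbitrary marginals and Borel rewards, from one almost sure no-crossing condition. Optimizers satisfy it because independently sampled paths can exchange their destinations, and it implies the shadow property by a maximum principle on the line. The proof treats both couplings at once. It uses neither duality nor a monotonicity principle, and shadows need not be constructed beforehand.

## 1. Introduction

Throughout, $\mu$ and $\nu$ are probability laws on $\mathbb R$ with finite first moments, and $\mathcal S(\mu,\nu)$ consists of the laws of all pairs $(X,Y)$ with $X\sim\mu$, $Y\sim\nu$ and $E[Y|X]\le X$. For finite measures with finite first moments, $\eta\le_{cd}\theta$ means that $\eta(\phi)\le\theta(\phi)$ for all convex decreasing $\phi$. Here $\eta(\phi)=\int\phi\,d\eta$, and monotonicity is meant in the weak sense unless we say "strictly". We assume $\mu\le_{cd}\nu$, which by Strassen's theorem amounts to $\mathcal S(\mu,\nu)\neq\emptyset$.

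Nutz and Stebegg [15] found two distinguished members of $\mathcal S(\mu,\nu)$ and characterized each in three ways. Our purpose is to give a short proof of these characterizations in their full generality.

### 1.1. Synopsis

The two couplings differ in the order in which the origins $x$ are served. Let $\prec$ stand for $<$ in the *increasing case* and for $>$ in the *decreasing case*; we read $x\prec x'$ as "$x$ is earlier than $x'$". For $s\in\mathbb R$ and a measure $P$ on $\mathbb R^2$, put
$$
A_s=\{x:x\preceq s\},\qquad \mu_s=\mu|_{A_s},\qquad \nu_s^P=P(A_s\times\cdot\,).
$$
Thus $A_s$ is $(-\infty,s]$ or $[s,\infty)$. The *shadow* $S^\nu(\mu_s)$ is the least element, for $\le_{cd}$, of
$$
[\![\mu_s,\nu]\!]=\{\theta:\ \mu_s\le_{cd}\theta\le\nu\}.
$$
Its existence is part of the first statement, which is [15, Theorem 1.1].

**Theorem 1.1.** *The shadows $S^\nu(\mu_s)$ exist, and exactly one measure $P^*$ on $\mathbb R^2$ satisfies $\nu_s^{P^*}=S^\nu(\mu_s)$ for all $s\in\mathbb R$. It belongs to $\mathcal S(\mu,\nu)$.*

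According to the choice of $\prec$, the measure $P^*$ is the Increasing or the Decreasing Supermartingale Transport.

The second statement concerns rewards $f:\mathbb R^2\to\mathbb R$ such that
$$
f(x',\cdot)-f(x,\cdot)\ \text{ is convex and decreasing whenever }x\prec x'. \tag{1.1}
$$
We say that (1.1) holds *strictly* if these differences are strictly convex and strictly decreasing. In the language of [15], this means that $f$ (increasing case) or $-f$ (decreasing case) is supermartingale Spence–Mirrlees. We also require uniform integrability:
$$
\lim_{N\to\infty}\ \sup_{P\in\mathcal S(\mu,\nu)}P\big(|f|\mathbf 1_{\{|f|>N\}}\big)=0. \tag{1.2}
$$

**Theorem 1.2.** *Let $f:\mathbb R^2\to\mathbb R$ be Borel and satisfy (1.1) and (1.2). Then $\sup_{P\in\mathcal S(\mu,\nu)}P(f)$ is finite and attained by $P^*$. If (1.1) holds strictly, there is no other maximizer. When $\mu$ and $\nu$ have the same mean, both assertions hold with only the convexity, respectively the strict convexity, required in (1.1).*

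For $a\in L^1(\mu)$ and $b\in L^1(\nu)$, the function $|a(x)|+|b(y)|$ satisfies (1.2), because the law of each summand does not depend on $P$. Hence (1.2) holds if $|f(x,y)|\le a(x)+b(y)$, as assumed in [15, Theorem 1.2]. It also holds if $f(x,y)\ge a(x)+b(y)$ and $f^+$ satisfies (1.2), as assumed in the sharper version [15, Corollary 9.4].

The third statement concerns pairs of Borel sets $\Gamma\subseteq\mathbb R^2$ and $M\subseteq\mathbb R$. Call $(\Gamma,M)$ *monotone* if, for all $(x,y_1),(x,y_2),(x',y')\in\Gamma$ with $x\prec x'$,

- (M1) $y'\le y_1$ if $x\notin M$;
- (M2) it is not the case that $y_1<y'<y_2$.

In the increasing case, these are the first-order right-monotonicity and second-order left-monotonicity of [15]. In the decreasing case, "left" and "right" trade places.

Write $\Gamma_x=\{y:(x,y)\in\Gamma\}$. The pair is *nondegenerate* if every section $\Gamma_x$ that meets $(x,\infty)$ also meets $(-\infty,x)$, and the converse holds for $x\in M$. The pair *carries* $P$ if $P(\Gamma)=1$ and, under $P$, we have $E[Y|X]=X$ a.s. on $\{X\in M\}$.

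**Theorem 1.3.** *The coupling $P^*$ is carried by a nondegenerate monotone pair. Any $P\in\mathcal S(\mu,\nu)$ carried by a monotone pair equals $P^*$.*

This is [15, Theorem 1.3], except that the second assertion does not assume nondegeneracy.

### 1.2. Methodology and Literature

Given $P\in\mathcal S(\mu,\nu)$, we attach to each origin $x$ the open interval spanned by its destinations, extended to $+\infty$ if the drift at $x$ is strictly negative. We call $P$ *non-crossing* if, almost surely, later paths do not end in the intervals of earlier origins. For rewards satisfying (1.1) strictly, we show
$$
\text{optimal}\ \Longrightarrow\ \text{non-crossing}\ \Longrightarrow\ \nu^P_s=S^\nu(\mu_s)\ \text{ for all }s.
$$
By compactness, some coupling has the first property. At most one has the last, so the three are equivalent. Finally, being non-crossing amounts to being carried by a monotone pair.

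The proof in [15] describes the polar sets of $\mathcal S(\mu,\nu)$, establishes duality with attainment, and deduces a monotonicity principle. It constructs shadows separately and uses their associativity. It then identifies the monotone couplings by two different case analyses. That work builds on the martingale theory of Beiglböck and Juillet [7], who introduced shadows and the curtain couplings.

Parts of this route have since been shortened. Beiglböck, Hobson and Norgilas [6] express the martingale shadow through a convex hull of put functions, which simplifies existence and associativity. Bayraktar, Deng and Norgilas [2, 3] extend the formula to supermartingales and construct both couplings explicitly. Other proofs of monotonicity principles appear in [4, 17] and, for supermartingales, in [10].

Closest in aim to this note is the work of Beiglböck, Henry-Labordère and Touzi [5] on martingales. They obtain a monotone coupling by applying the monotonicity principle to an optimizer. They prove its uniqueness for atomless $\mu$, indicating an extension to atoms, through a Skorokhod embedding and Loynes' argument for barriers.

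Our simplification has two sources. First, forbidden configurations need only be excluded for *almost all* independently sampled paths, and one explicit competitor achieves this. Passing to *all* paths in a set of full measure is normally the task of a monotonicity principle. Here it is elementary, because the intervals are open and any two origins are separated by a rational number. Second, we compare $\nu_s^P$ directly with an arbitrary element of $[\![\mu_s,\nu]\!]$. This proves the existence of the shadow and the uniqueness of the coupling together, without associativity or a case analysis.

Several ingredients are borrowed.

- The two pointwise exchanges are those of [7] and [15, Proposition 7.8]. For discrete marginals, the martingale exchange is applied directly in [1].
- Averaging exchanges over a product measure is the idea behind the classical proof of cyclical monotonicity; see [12].
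- The support of the unused mass $\nu-\nu_s^P$ serves as a barrier in [8]; see also [3, 9]. Our contact identity (4.2) corresponds to the convex hull formula of [2, 6].
- Lemma 6.1 is a variant of standard facts on stable convergence [13]. The auxiliary reward in Section 6, and its use for non-strict rewards, come from [15].

Beyond general measure theory, the only result we quote is the classical Proposition 2.1. The duality theory of [15] for general rewards is of independent interest and is not reproved here.

Section 2 defines non-crossing transports. Sections 3 and 4 prove the two implications above, Section 5 treats supports, and Section 6 concludes.

## 2. Preliminaries

The *put function* of a finite measure $\eta$ with finite first moment is
$$
p_\eta(t)=\int(t-y)^+\,\eta(dy),\qquad t\in\mathbb R.
$$
It is convex and tends to $0$ at $-\infty$. Its second distributional derivative is $\eta$, so it determines $\eta$. Since $|p_\eta(t)-\eta(\mathbb R)t^+|\le\int|y|\,\eta(dy)$, the put functions of two measures of equal mass differ by a bounded function.

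Note that $\eta\le_{cd}\theta$ forces equal masses. We recall the following from [16] and [11, Theorem 2.58].

**Proposition 2.1.** *For finite measures $\eta,\theta$ on $\mathbb R$ with finite first moments and equal mass, $\eta\le_{cd}\theta$ is equivalent to $p_\eta\le p_\theta$, and also to the existence of a supermartingale coupling of $\eta$ and $\theta$.*

In particular, $\le_{cd}$ is antisymmetric, so least elements are unique.

Let $P\in\mathcal S(\mu,\nu)$ and disintegrate $P(dx,dy)=\mu(dx)\kappa_x(dy)$. After replacing $\kappa_x$ by $\delta_x$ on a Borel nullset, every $\kappa_x$ has a finite first moment and
$$
d(x):=x-\int y\,\kappa_x(dy)\ge0\qquad\text{for all }x.
$$
Define the open, possibly empty, interval $U_x=(\ell(x),r(x))$ by
$$
\ell(x)=\inf\operatorname{supp}\kappa_x,\qquad
r(x)=\begin{cases}\sup\operatorname{supp}\kappa_x&\text{if }d(x)=0,\\ +\infty&\text{if }d(x)>0.\end{cases}
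$$
The endpoints are Borel functions. Indeed, $\ell(x)<t$ if and only if $\kappa_x(-\infty,t)>0$, while $r(x)>t$ if and only if $d(x)>0$ or $\kappa_x(t,\infty)>0$.

Next, sample an origin with two conditionally independent destinations, together with an independent further path:
$$
(X,Y_1,Y_2,X',Y')\ \sim\ \mu(dx)\,\kappa_x(dy_1)\,\kappa_x(dy_2)\,P(dx',dy'). \tag{2.1}
$$
Each of $(X,Y_1)$, $(X,Y_2)$ and $(X',Y')$ has law $P$.

**Definition 2.2.** The transport $P$ is *non-crossing* if the event $\{X\prec X',\ Y'\in U_X\}$ has probability zero.

This does not depend on the version of $\kappa$. The configurations forbidden by (M2) and (M1) correspond to the disjoint events
$$
\begin{aligned}
B_2&=\{X\prec X',\ Y_1<Y'<Y_2\},\\
B_1&=\{X\prec X',\ Y_1<Y',\ d(X)>0\}\setminus B_2 .
\end{aligned}
$$

**Lemma 2.3.** *$P$ is non-crossing if and only if $B_1\cup B_2$ has probability zero.*

*Proof.* Condition on $(X,X',Y')=(x,x',y')$ with $x\prec x'$. The conditional probability of $B_1\cup B_2$ is $\kappa_x(-\infty,y')$ if $d(x)>0$, and $\kappa_x(-\infty,y')\,\kappa_x(y',\infty)$ if $d(x)=0$. In both cases it is positive exactly when $y'\in U_x$. ∎

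## 3. Exchange of Destinations

This section shows that a transport with crossings can be improved.

**Proposition 3.1.** *Let $f$ be Borel, satisfy (1.2), and satisfy (1.1) strictly. Then every maximizer $P\in\mathcal S(\mu,\nu)$ of $P(f)$ is non-crossing. If $\mu$ and $\nu$ have the same mean, strict convexity suffices in (1.1).*

The competitor lets the paths $(X,Y_i)$ and $(X',Y')$ trade destinations. On $B_2$ we mix two trades so that no barycenter moves. On $B_1$ we make one trade, small enough to be absorbed by the slack $d(X)$.

*Proof.* *Step 1: The competitor.* With the variables (2.1), define random weights
$$
(\alpha_1,\alpha_2)=
\begin{cases}
\Big(\dfrac{Y_2-Y'}{Y_2-Y_1},\ \dfrac{Y'-Y_1}{Y_2-Y_1}\Big)&\text{on }B_2,\\[2ex]
\Big(1\wedge\dfrac{d(X)}{Y'-Y_1},\ 0\Big)&\text{on }B_1,\\[2ex]
(0,0)&\text{elsewhere.}
\end{cases}
$$
They are nonnegative and $\alpha_1+\alpha_2\le1$. The variable $m=\sum_i\alpha_i(Y'-Y_i)$ equals $(Y'-Y_1)\wedge d(X)$ on $B_1$ and vanishes elsewhere. Thus
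$$
0\le m\le d(X). \tag{3.1}
$$
Consider the measures
$$
R=\tfrac13E\Big[\sum_{i=1}^2\alpha_i\big(\delta_{(X,Y_i)}+\delta_{(X',Y')}\big)\Big],\qquad
\tilde R=\tfrac13E\Big[\sum_{i=1}^2\alpha_i\big(\delta_{(X,Y')}+\delta_{(X',Y_i)}\big)\Big].
$$
They have the same marginals, and
$$
R\le\tfrac13E\big[\delta_{(X,Y_1)}+\delta_{(X,Y_2)}+\delta_{(X',Y')}\big]=P.
$$
Hence $\tilde P=P-R+\tilde R$ is a coupling of $\mu$ and $\nu$. For Borel $A\subseteq\mathbb R$, (3.1) gives
$$
\int_{A\times\mathbb R}(y-x)\,d\tilde P
=E\big[\big(\tfrac m3-d(X)\big)\mathbf 1_A(X)\big]-E\big[\tfrac m3\mathbf 1_A(X')\big]\le0,
$$
so $\tilde P\in\mathcal S(\mu,\nu)$.

*Step 2: The gain.* By (1.2), $f$ is integrable under $R\le P$ and under $\tilde R\le\tilde P$. Writing $\phi=f(X',\cdot)-f(X,\cdot)$, we obtain
$$
\tilde P(f)-P(f)=\tfrac13E\Big[\sum_{i=1}^2\alpha_i\big(\phi(Y_i)-\phi(Y')\big)\Big].
$$
On $B_2$, the sum is strictly positive because $\phi$ is strictly convex and $Y'=\alpha_1Y_1+\alpha_2Y_2$ is a proper convex combination. On $B_1$, it is strictly positive because $\phi$ is strictly decreasing, $Y_1<Y'$ and $\alpha_1>0$. Elsewhere it is zero. Optimality of $P$ therefore forces $B_1\cup B_2$ to be null, and Lemma 2.3 applies.

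If the means agree, then $\mu(d)=0$. In that case $B_1$ is null from the outset, and the monotonicity of $\phi$ is not used. ∎

## 4. Shadows of Non-Crossing Transports

We now show that the no-crossing condition determines the transport.

**Proposition 4.1.** *If $P\in\mathcal S(\mu,\nu)$ is non-crossing, then $\nu_s^P$ is the least element of $[\![\mu_s,\nu]\!]$ for every $s\in\mathbb R$.*

The proof works with the closed, possibly empty, set
$$
F_s=\operatorname{supp}(\nu-\nu_s^P)
$$
of destinations used by origins later than $s$.

**Lemma 4.2.** *If $P$ is non-crossing and $s\in\mathbb R$, then*
$$
U_x\cap F_s=\emptyset\qquad\text{for $\mu$-a.e. }x\in A_s, \tag{4.1}
$$
*and the exceptional set is Borel.*

*Proof.* By independence, $\int_{A_s}(\nu-\nu_s^P)(U_x)\,\mu(dx)$ is the probability of $\{X\preceq s\prec X',\ Y'\in U_X\}$, which is zero. The integrand is Borel. As $U_x$ is open, it vanishes exactly when $U_x\cap F_s=\emptyset$. ∎

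*Proof of Proposition 4.1.* Clearly $\nu_s^P\le\nu$, and Jensen's inequality gives $\mu_s\le_{cd}\nu_s^P$. Thus $\nu_s^P\in[\![\mu_s,\nu]\!]$.

*Step 1: Contact on $F_s$.* We have $p_{\kappa_x}(t)=(t-x)^+$ for all $t\notin U_x$. Indeed, if $t\le\ell(x)$, both sides vanish since $\ell(x)\le x$. If $t\ge r(x)$, then $\kappa_x$ has mean $x$ and is concentrated on $(-\infty,t]$, so both sides equal $t-x$. Integrating over $x\in A_s$ and using (4.1), we find
$$
p_{\nu_s^P}=p_{\mu_s}\quad\text{on }F_s. \tag{4.2}
$$

*Step 2: Maximum principle.* Let $\theta\in[\![\mu_s,\nu]\!]$ and $w=p_{\nu_s^P}-p_\theta$. This function is continuous, bounded, and tends to $0$ at $-\infty$. By (4.2) and $p_{\mu_s}\le p_\theta$, we have $w\le0$ on $F_s$.

Suppose that the open set $\{w>0\}$ has a component $(a,b)$, where $-\infty\le a<b\le\infty$. This interval misses $F_s$, so on it
$$
w''=\nu_s^P-\theta=\nu-\theta\ge0 .
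$$
Thus $w$ is convex and positive on $(a,b)$, with limit $0$ at $a$. For $a<u<t<t'<b$, convexity gives $w(t)\le\max\{w(u),w(t')\}$. Letting $u\downarrow a$ shows that $w$ is increasing on $(a,b)$.

If $b<\infty$, this contradicts $w(b)=0$. If $b=\infty$, then $w$ is convex, increasing and nonconstant on $(a,\infty)$, which contradicts boundedness. Hence $w\le0$ everywhere, and $\nu_s^P\le_{cd}\theta$ by Proposition 2.1. ∎

## 5. Geometry of the Support

Definition 2.2 allows for a nullset of pairs of paths. The next result shows that it suffices to discard a nullset of single paths.

**Proposition 5.1.** *For $P\in\mathcal S(\mu,\nu)$, the following are equivalent:*

1. *$P$ is non-crossing;*
2. *$P$ is carried by a nondegenerate monotone pair;*
3. *$P$ is carried by a monotone pair.*

*Proof.* The implication (2)⇒(3) is trivial.

(3)⇒(1). Let the monotone pair $(\Gamma,M)$ carry $P$. Almost surely, the three paths in (2.1) lie in $\Gamma$, and $d(X)>0$ implies $X\notin M$. Thus $B_1$ is null by (M1) and $B_2$ is null by (M2). Lemma 2.3 applies.

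(1)⇒(2). Let $M=\{d=0\}$. Let $\Gamma'$ consist of all $(x,y)$ with $\ell(x)\le y\le r(x)$ such that, for every rational $s$,
$$
U_x\cap F_s=\emptyset\ \text{ if }x\preceq s,\qquad\quad y\in F_s\ \text{ if }s\prec x.
$$
By Lemma 4.2 and the definition of $F_s$, this is a Borel set of full $P$-measure. So is
$$
\Gamma=\{(x,y)\in\Gamma':\ \kappa_x(\Gamma'_x)=1\}.
$$
Thus $(\Gamma,M)$ carries $P$, and $\kappa_x(\Gamma_x)=1$ whenever $\Gamma_x\ne\emptyset$.

To check monotonicity, take $(x,y_1),(x,y_2),(x',y')\in\Gamma$ with $x\prec x'$, and a rational $s$ strictly between $x$ and $x'$. Then $y'\in F_s$ and $U_x\cap F_s=\emptyset$, so $y'\notin U_x$. As $\ell(x)\le y_1$ and $y_2\le r(x)$, this gives (M2). If $x\notin M$, then $r(x)=\infty$ and hence $y'\le\ell(x)\le y_1$, which is (M1).

To check nondegeneracy, let $\Gamma_x\neq\emptyset$. Suppose that $\Gamma_x\subseteq[x,\infty)$, or that $x\in M$ and $\Gamma_x\subseteq(-\infty,x]$. The measure $\kappa_x$ is concentrated on $\Gamma_x$. Its mean is at most $x$, and equals $x$ if $x\in M$. In either case, therefore, $\kappa_x=\delta_x$. Then $\ell(x)=r(x)=x$, so $\Gamma_x=\{x\}$, as required. ∎

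## 6. Existence of Optimizers and Proof of the Main Results

It remains to see that maximizers exist, although $f$ may be discontinuous.

**Lemma 6.1.** *Let $f:\mathbb R^2\to\mathbb R$ be Borel and satisfy (1.2), and suppose that $f(x',\cdot)-f(x,\cdot)$ is convex whenever $x\prec x'$. Then $P\mapsto P(f)$ attains a finite maximum on $\mathcal S(\mu,\nu)$.*

*Proof.* The couplings of $\mu$ and $\nu$ form a weakly compact set. Within it, $\mathcal S(\mu,\nu)$ is defined by the inequalities $\int h(x)(y-x)\,dP\le0$ for bounded continuous $h\ge0$. These are closed conditions, since the marginals are fixed and have finite first moments. So $\mathcal S(\mu,\nu)$ is compact, and it is nonempty by Proposition 2.1. We show that $P\mapsto P(f)$ is continuous on it.

For each $x$, the function $G(x)=f(x,\cdot)-f(0,\cdot)$ is finite and either convex or concave, hence continuous. Give $C(\mathbb R)$ the Polish topology of locally uniform convergence. Its Borel $\sigma$-field is generated by the evaluations, so $G:\mathbb R\to C(\mathbb R)$ is Borel.

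Fix $N,\varepsilon>0$. Lusin's theorem for maps into a Polish space [14, Theorem 17.12] provides closed sets $K,L\subseteq\mathbb R$ with $\mu(K^c),\nu(L^c)<\varepsilon$ such that $G|_K$ and $f(0,\cdot)|_L$ are continuous. The restriction of $f(x,y)=f(0,y)+G(x)(y)$ to $K\times L$ is then continuous. By Tietze's theorem, some continuous $\tilde f:\mathbb R^2\to[-N,N]$ agrees with $(-N)\vee(f\wedge N)$ on $K\times L$. For all $P\in\mathcal S(\mu,\nu)$,
$$
|P(f)-P(\tilde f)|\le P\big(|f|\mathbf 1_{\{|f|>N\}}\big)+4N\varepsilon .
$$
Choosing first $N$ large and then $\varepsilon$ small, we see from (1.2) that $P\mapsto P(f)$ is a uniform limit of bounded continuous functions. ∎

*Proof of Theorem 1.1.* Let
$$
g(x,y)=\pm\tanh(x)\big(\sqrt{1+y^2}-y\big),
$$
with the plus sign in the increasing case and the minus sign in the decreasing case. Then $g$ satisfies (1.1) strictly. It satisfies (1.2) because $|g(x,y)|\le1+2|y|$.

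By Lemma 6.1, there is a maximizer $P^*\in\mathcal S(\mu,\nu)$ for $g$, and it is non-crossing by Proposition 3.1. Proposition 4.1 shows that the shadows exist and that $\nu_s^{P^*}=S^\nu(\mu_s)$ for all $s$.

These identities prescribe finite values on the sets $A_s\times B$, where $s\in\mathbb R$ and $B$ is Borel. Such sets form a $\pi$-system that generates the Borel $\sigma$-field and contains a sequence increasing to $\mathbb R^2$. Hence no other measure satisfies the identities. ∎

Together with Proposition 4.1, this proof shows that
$$
P^*\text{ is the only non-crossing element of }\mathcal S(\mu,\nu). \tag{6.1}
$$

*Proof of Theorem 1.2.* By Lemma 6.1, the supremum is finite and attained. Under the strict hypothesis, every maximizer is non-crossing by Proposition 3.1, and so equals $P^*$ by (6.1).

Under the non-strict hypothesis, $f+g/n$ satisfies the strict one as well as (1.2). Therefore
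$$
P(f)+\tfrac1nP(g)\le P^*(f)+\tfrac1nP^*(g),\qquad P\in\mathcal S(\mu,\nu),
$$
and we let $n\to\infty$. Both steps also cover the assertion for equal means, since Lemma 6.1 and Proposition 3.1 then require only the convexity hypotheses. ∎

*Proof of Theorem 1.3.* Combine (6.1) with Proposition 5.1. ∎

**Remark 6.2.** If $\mu$ and $\nu$ have the same mean, then $P^*$ is a martingale, so $\mu_s$ and $\nu_s^{P^*}$ have the same mass and first moment. Among measures sharing these two quantities, $\le_{cd}$ is the convex order $\le_c$. Hence $\nu_s^{P^*}$ is also the $\le_c$-least measure $\theta$ with $\mu_s\le_c\theta\le\nu$. This property defines the Left-Curtain coupling of [7] in the increasing case and the Right-Curtain coupling in the decreasing case, which gives the last clause of [15, Corollary 9.4].
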